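# The tubular equivariantization theorem from the factorization of $v^d-u^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Chen and X.-W. Chen proved three equivalences relating weighted projective lines of tubular type by equivariantization. We obtain all three from one explicit functor. The identity $v^d-u^d=\prod_j(v-\zeta_ju)$ defines the functor, and its two partial derivatives show that the functor is faithful. The proof uses only elementary facts about graded modules and Serre quotients.

## 1. The theorem and its known proofs

Let $k$ be a field. For a commutative noetherian $k$-algebra $A$ graded by an abelian group $G$, let $\operatorname{qmod}^G A$ be the Serre quotient of the category of finitely generated graded modules by the finite-dimensional ones. The degree shift is $M(g)_l=M_{l+g}$.

The weighted projective line $\mathbb X(p_1,p_2,p_3)$ has coordinate algebra
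$$S(p_1,p_2,p_3)=k[x_1,x_2,x_3]/(x_3^{p_3}-x_2^{p_2}+x_1^{p_1}).$$
The algebra $S(2,2,2,2;\lambda)$ is obtained from $S(2,2,2)$ by adjoining $x_4$ with $x_4^2=x_2^2-\lambda x_1^2$. In both cases the grading group is generated by the degrees $\vec x_i$ of the $x_i$, subject to the relations that all $p_i\vec x_i$ are equal. Their common value is $\vec c$. For three weights, the dualizing element is $\vec\omega=\vec c-\vec x_1-\vec x_2-\vec x_3$. As in [CC], we identify $\operatorname{coh}\mathbb X$ with $\operatorname{qmod}$ of the coordinate algebra [GL, Theorem 1.8].

Let $\eta$ be an element of finite order $d$ in the grading group, and let $N=\mathbb Z\eta$ act by degree shifts. An equivariant structure is determined by its value on a generator. So the equivariant category $(\operatorname{coh}\mathbb X)^N$ consists of pairs $(V,t)$, where $t\colon V\to V(\eta)$ is a morphism whose $d$-fold composite $t^d$ is the identity. Its morphisms are those commuting with $t$.

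**Theorem 1 (Chen–Chen [CC]).** *Let $k$ be algebraically closed of characteristic different from $2$ and $3$, and let $\epsilon^2-\epsilon+1=0$. There are equivalences*

1. $(\operatorname{coh}\mathbb X(4,4,2))^{\mathbb Z(2\vec\omega)}\simeq\operatorname{coh}\mathbb X(2,2,2,2;-1)$,
2. $(\operatorname{coh}\mathbb X(6,3,2))^{\mathbb Z(2\vec\omega)}\simeq\operatorname{coh}\mathbb X(2,2,2,2;\epsilon)$,
3. $(\operatorname{coh}\mathbb X(6,3,2))^{\mathbb Z(3\vec\omega)}\simeq\operatorname{coh}\mathbb X(3,3,3)$.

### Previous work

The proof in [CC] treats the three cases separately. In each, it shows that a homomorphism of grading groups is "admissible" by listing its fibres in normal form, with seven residue cases in all. It then constructs a surjection onto a restriction subalgebra and proves injectivity by counting dimensions. The passage to categories is imported from Chen, Chen and Zhou's work on the monadicity theorem [CCZ, Corollary 4.4, Propositions 5.2 and 6.6].

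Chen, Lin, Ruan and Zhang [CLRZ] build on the same criterion to determine which degree-shift actions produce weighted projective lines. Dong, Ruan and Zhang [DRZ] treat all finite groups of degree shifts in characteristic zero. They use the axiomatic characterization of weighted projective curves, equivariant Serre duality and an analysis of tubes. Over $\mathbb C$, Lenzing [Le] describes the related orbifold quotients. These go in the opposite direction; the dual actions are identified in [CCR].

### What is new

The contribution is a shorter, self-contained proof. The statements are known: Theorem 2 below is an explicit three-weight form of the "cyclic type" of [CLRZ]. The idea of placing one coordinate algebra inside another comes from [CC], where it is credited to Geigle and Lenzing, and in case (1) our embedding is the one in [CC]. The link between equivariance and a coarser grading, which underlies Lemma 3, is also known [CCZ].

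The simplifications are these.

- One factorization serves all three cases, because we keep a redundant generator of weight one until the end. The embedding then sends a monomial basis into a monomial basis. Admissibility, fibre lists and dimension counts are not needed.
- We check directly that a single functor is an equivalence. Truncation, one tensor product and two derivatives replace the results imported from [CCZ].

No monadicity theorem, Serre duality or classification theorem is used.

## 2. One equivalence

Fix integers $a,b,r\ge1$ and $d\ge2$. Let $k$ be any field containing $d$ distinct $d$-th roots of unity $\zeta_1,\dots,\zeta_d$; in particular $d\ne0$ in $k$. Write $u=x^a$ and $v=y^b$, and define
$$S=k[x,y,z]\big/\big(z^r-(v^d-u^d)\big),\qquad T=k[x,y,z_1,\dots,z_d]\big/\big(z_j^r-(v-\zeta_ju)\big)_{1\le j\le d}.$$
Grade these algebras, respectively, by the abelian groups
$$L=\langle\vec x,\vec y,\vec z\mid ad\,\vec x=bd\,\vec y=r\vec z\rangle,\qquad K=\langle\vec x,\vec y,\vec z_1,\dots,\vec z_d\mid a\vec x=b\vec y=r\vec z_1=\dots=r\vec z_d\rangle.$$
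Put $\eta=b\vec y-a\vec x\in L$ and $N=\mathbb Z\eta$. The relations between $\vec x$ and $\vec y$ in $L$ are the multiples of $bd\,\vec y=ad\,\vec x$, so $\eta$ has order $d$.

**Theorem 2.** *There is a $k$-linear equivalence $\operatorname{qmod}^K T\simeq(\operatorname{qmod}^L S)^N$.*

All modules below are graded and finitely generated.

### The embedding of $S$ in $T$

The identity
$$v^d-u^d=\prod_{j=1}^d(v-\zeta_ju)\tag{$*$}$$
gives a $k[x,y]$-algebra map $S\to T$ with $z\mapsto z_1\cdots z_d$. On degrees it induces the homomorphism $\pi\colon L\to K$ with $\vec x\mapsto\vec x$, $\vec y\mapsto\vec y$ and $\vec z\mapsto\sum_j\vec z_j$.

Let $\rho\colon K\to K/\langle\vec x,\vec y\rangle=(\mathbb Z/r)^d$ be the projection. Then $H=\pi(L)$ is the preimage of the diagonal under $\rho$.

We have $\ker\pi=N$. Indeed, applying $\rho$ shows that the $\vec z$-coefficient of an element of $\ker\pi$ is divisible by $r$. The element is therefore a combination of $\vec x$ and $\vec y$, and the relations between these in $K$ are the multiples of $b\vec y=a\vec x$.

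Over $k[x,y]$, the algebra $S$ is free on the $z^e$ with $0\le e<r$, and $T$ is free on the $z_1^{e_1}\cdots z_d^{e_d}$ with $0\le e_j<r$. The latter monomial has degree in $H$ exactly when $e_1=\dots=e_d$. Hence our map identifies $S$ with $\bigoplus_{\gamma\in H}T_\gamma$. As $S$-modules,
$$T=S\oplus T',\qquad T'=\bigoplus_{\gamma\notin H}T_\gamma.$$

### Truncation

Define $\delta\colon K\to\mathbb Q$ by sending $\vec x,\vec y,\vec z_j$ to $1/a,1/b,1/r$. On $L$ use $\delta\pi$. For a module $M$ over either algebra, let $M_{\ge n}$ be the sum of the components whose degree has value at least $n$. This is a submodule of finite codimension, so $M_{\ge n}\cong M$ in $\operatorname{qmod}$.

A graded submodule of finite codimension contains $M_{\ge n}$ for large $n$, and a finite-dimensional one meets $M_{\ge n}$ trivially for large $n$. The definition of a Serre quotient therefore gives the usual formula (compare [AZ])
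$$\operatorname{Hom}_{\operatorname{qmod}}(M,M')=\varinjlim_n\operatorname{Hom}(M_{\ge n},M'_{\ge n}).$$

By an *equivariant module* we mean an $L$-graded $S$-module $V$ with an actual module map $t\colon V\to V(\eta)$ satisfying $t^d=1$. Since $\pi(\eta)=0$, truncation commutes with the shift by $\eta$. By the formula, finitely many morphisms in $\operatorname{qmod}$, and finitely many equations between them, are realized on a common truncation. Thus:

**(T)** *Every object of $(\operatorname{qmod}^L S)^N$ is isomorphic to an equivariant module. Every morphism in this category between equivariant modules is represented, after truncating both, by a map of equivariant modules.*

### The functor

For a $K$-graded $T$-module $M$, define an equivariant module $FM$ by
$$(FM)_l=M_{\pi(l)}\qquad(l\in L).$$
Here $S$ acts through $T$, and $t\colon(FM)_l\to(FM)_{l+\eta}$ is the identity of $M_{\pi(l)}$.

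The module $FM$ is finitely generated. Indeed, $M$ is finite over $k[x,y]$, hence so is $\bigoplus_{\gamma\in H}M_\gamma$, and $FM$ is generated by the $d$ copies of each homogeneous generator of the latter.

The functor $F$ is exact, preserves finite-dimensionality and commutes with truncation. So it induces
$$\bar F\colon\operatorname{qmod}^K T\longrightarrow(\operatorname{qmod}^L S)^N.$$

**Lemma 3.** *For every equivariant module $V$ there are a $T$-module $P$ and an isomorphism $\iota\colon V\to FP$ of equivariant modules with the following property. Every equivariant map $f\colon V\to FM$ equals $F(\tilde f)\,\iota$ for some $\tilde f\colon P\to M$.*

*Proof.* The fibres of $\pi\colon L\to H$ are the cosets of $N$. The map $t$ cyclically permutes the summands of $\bigoplus_{i=0}^{d-1}V_{l+i\eta}$, and $t^d=1$. So $\bar V=V/(t-1)V$ is an $H$-graded $S$-module, and each projection $V_l\to\bar V_{\pi(l)}$ is bijective. Put
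$$P=T\otimes_S\bar V=\bar V\oplus(T'\otimes_S\bar V).$$
The second summand lies in degrees outside $H$. The projections therefore give an equivariant isomorphism $\iota\colon V\to FP$.

An equivariant map $f\colon V\to FM$ gives an $S$-linear map $V\to M$ that kills $(t-1)V$. It factors through $\bar V$, and we take $\tilde f$ to be the $T$-linear extension to $P$. ∎

**Lemma 4.** *If $FM$ is finite-dimensional, then so is $M$.*

*Proof.* After truncating $M$ we may assume $FM=0$, that is, $M_\gamma=0$ for all $\gamma\in H$. Let $m\in M$ be homogeneous, with $\rho(\deg m)=(e_1,\dots,e_d)$, and fix $j$. For $i\ne j$ choose $0\le n_i<r$ with $e_i+n_i\equiv e_j \pmod r$. Then $\big(\prod_{i\ne j}z_i^{n_i}\big)m$ has degree in $H$, so it is zero. Hence $M$ is killed by each of the elements
$$g_j=\prod_{i\ne j}z_i^r=\prod_{i\ne j}(v-\zeta_iu).$$
Differentiating $(*)$ with respect to $v$ and to $u$ gives
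$$d\,v^{d-1}=\sum_jg_j,\qquad d\,u^{d-1}=\sum_j\zeta_jg_j.$$
So powers of $x$ and of $y$ kill $M$. Being finite over $k[x,y]$, the module $M$ is finite-dimensional. ∎

**Proof of Theorem 2.** The functor $\bar F$ is *essentially surjective* by (T) and Lemma 3.

Its underlying functor to $\operatorname{qmod}^L S$ is exact, and by Lemma 4 it kills no nonzero object. Applying this to images, kernels and cokernels shows that $\bar F$ is *faithful* and reflects isomorphisms.

To see that $\bar F$ is *full*, take $f\colon\bar FM\to\bar FM'$. By (T), after truncating $M$ and $M'$ we may assume that $f$ is a map of equivariant modules. Apply Lemma 3 to $V=FM$ and to the two maps $\mathrm{id}_{FM}$ and $f$. We get $q\colon P\to M$ and $\tilde f\colon P\to M'$ with
$$F(q)\,\iota=\mathrm{id},\qquad F(\tilde f)\,\iota=f.$$
Since $F(q)=\iota^{-1}$ is invertible, $q$ is invertible in $\operatorname{qmod}^K T$. Therefore $f=\bar F(\tilde f\,q^{-1})$. ∎

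## 3. Proof of Theorem 1

The following choices identify $(S,L)$ with the required coordinate algebra and its grading group.

| Case | Algebra | $(a,b,r,d)$ | $(x,y,z)$ |
|---|---|---|---|
| (1) | $S(4,4,2)$ | $(2,2,2,2)$ | $(x_1,x_2,x_3)$ |
| (2) | $S(6,3,2)$ | $(2,1,2,3)$ | $(x_1,x_2,x_3)$ |
| (3) | $S(6,3,2)$ | $(3,1,3,2)$ | $(\sqrt{-1}\,x_1,x_3,x_2)$ |

In each row,
$$r\vec\omega=\big((r-1)bd-r\big)\vec y-r\vec x=b\vec y-a\vec x=\eta,$$
so $N$ is the group in Theorem 1. It remains to read off $T$ and $K$. When $b=1$, we eliminate the redundant generators $y=z_1^r+\zeta_1x^a$ and $\vec y=a\vec x$. In all three cases $K$ is then the grading group of the target, with its standard presentation.

**(1)** Take $(\zeta_1,\zeta_2)=(1,-1)$. The relations of $T$ are $z_1^2=y^2-x^2$ and $z_2^2=y^2+x^2$. So $T=S(2,2,2,2;-1)$.

**(2)** The element $\zeta=\epsilon-1$ satisfies $\zeta^2+\zeta+1=0$, so it is a primitive cube root of unity. Take $(\zeta_1,\zeta_2,\zeta_3)=(1,\zeta,\zeta^2)$. The relations become
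$$z_2^2=z_1^2-(\zeta-1)x^2,\qquad z_3^2=z_1^2-(\zeta^2-1)x^2.$$
Since $\zeta^2-1=\epsilon(\zeta-1)$, the generators $\sqrt{\zeta-1}\,x,\ z_1,\ z_2,\ z_3$ identify $T$ with $S(2,2,2,2;\epsilon)$.

**(3)** Take $(\zeta_1,\zeta_2)=(-1,1)$. The remaining relation is $z_2^3=z_1^3-2x^3$. The generators $\sqrt[3]{2}\,x,\ z_1,\ z_2$ identify $T$ with $S(3,3,3)$.

Theorem 2 now gives all three equivalences. ∎

**Remark on the field.** Section 3 of [CC] proves each equivalence under a weaker assumption than algebraic closure. Our proof covers these versions too.

- Case (1) uses only $\operatorname{char}k\ne2$.
- For (2), [CC] assumes that $k$ contains $\epsilon$ and a nonzero $\Delta$ with $\Delta^2=6\epsilon-3$. Then $\operatorname{char}k\ne3$, and $(\epsilon+1)\Delta/3$ is a square root of $\zeta-1$.
- For (3), [CC] assumes $\operatorname{char}k\ne2$ and $\sqrt{-1},\sqrt[3]{-4}\in k$. Then $(\sqrt[3]{-4})^2/2$ is a cube root of $2$.

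## References

[AZ] M. Artin and J. J. Zhang, *Noncommutative projective schemes*, Adv. Math. 109 (1994), 228–287.

[CC] J. Chen and X.-W. Chen, *Weighted projective lines of tubular type and equivariantization*, arXiv:1512.02503.

[CCR] J. Chen, X.-W. Chen and S. Ruan, *The dual actions, equivariant autoequivalences and stable tilting objects*, arXiv:1708.08222.

[CCZ] J. Chen, X.-W. Chen and Z. Zhou, *Monadicity theorem and weighted projective lines of tubular type*, arXiv:1408.0028.

[CLRZ] J. Chen, Y. Lin, S. Ruan and H. Zhang, *Admissible homomorphisms and equivariant relations between weighted projective lines*, arXiv:2003.00462.

[DRZ] Q. Dong, S. Ruan and H. Zhang, *Equivariant approach to weighted projective curves*, arXiv:2104.09086.

[GL] W. Geigle and H. Lenzing, *A class of weighted projective curves arising in representation theory of finite dimensional algebras*, Lecture Notes in Math. 1273, Springer, 1987, 265–297.

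[Le] H. Lenzing, *Weighted projective lines and Riemann surfaces*, arXiv:1612.02960.
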